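# Hybrid Kronecker Product Approximation: Optimal Estimation and a Computational Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the denoising of a matrix with $D$ entries that is a sum of $K$ Kronecker products of different, unknown configurations. Cai, Chen and Xiao asked for a procedure that provably estimates such a model and determines its order and configurations. For every fixed $K$ we give one. It runs in polynomial time and attains the minimax rate with no assumption on the factors, and it identifies the order and the configurations under a representation gap condition. When $K$ grows and the number of distinct configurations is fixed, its risk exceeds the minimax risk by at most a power of $K$. We then show that low-degree polynomial estimators must lose a power of $K$, even with two known configurations. For a low rank matrix plus a sum of square Kronecker products, we construct random signals that least squares recovers with vanishing relative error, while polynomials of degree $D^{c}$ recover a vanishing fraction of the signal.

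**Keywords:** Kronecker Product, Low-Degree Polynomials, Minimax Rate, Model Selection, Statistical–Computational Gap

## 1 Introduction

Images, networks and panels of time series produce large matrices, which are commonly summarized by a few rank one terms. A Kronecker product $A\otimes B$ is a more flexible building block, because the dimensions of $A$ and $B$, called the *configuration*, can be chosen. If all terms share one configuration, a rearrangement of the entries reduces the approximation problem to the singular value decomposition (SVD) (Van Loan and Pitsianis, 1993).

Cai, Chen and Xiao (2019a) showed that this common configuration can be selected consistently. They closed by asking for guarantees on estimation, order determination and configuration selection when every term has its own configuration. This is the *hybrid* model. No single rearrangement makes all of its terms low rank, and large terms can nearly cancel.

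Cai, Chen and Xiao (2019b) proposed backfitting and greedy algorithms for the hybrid model, and noted that neither is guaranteed to find a global optimum. Tomioka and Suzuki (2013) and Li et al. (2018) analyzed convex methods for sums of low rank rearrangements, under incoherence conditions that restrict the interaction of the terms.

In this paper the factors are unrestricted. We prove three results.

1. A single polynomial time estimator satisfies an oracle inequality over all hybrid models. It is minimax rate optimal for every fixed number of terms (Theorems 1 and 2).
2. Given a fixed upper bound on the number of terms, the order and the configurations can be selected consistently in polynomial time (Theorem 3).
3. With many terms and only two configurations, low-degree polynomial estimators miss the minimax rate by a power of the dimension (Theorem 4).

The third result has no counterpart for one configuration, where the truncated SVD is rate optimal for every number of terms. It is a theorem about polynomial estimators, a standard proxy for efficient algorithms (Schramm and Wein, 2022), and is not an unconditional bound for all algorithms. The constants in the first two results are very large, so their significance is theoretical.

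The proofs borrow several ideas. The induction on the largest block of a partition follows Karam (2026). Sheshadri (2026, Section 20.2) removes a large summand by a skeleton decomposition, with a bound that depends on the number of entries; we need a bound free of the dimension. Replacing factors one at a time by sketched regressions is due to Song, Woodruff and Zhong (2019), building on Sarlós (2006). Alternating two approximate projections follows Hegde, Indyk and Schmidt (2015). Earlier work related to the lower bound is discussed in Section 5.

Section 2 introduces the model and the basic algorithm, and Section 3 treats unknown configurations. Section 4 states the guarantees. Section 5 gives the lower bound, and Section 6 concludes. Proofs are in the Appendix.

**Notations:** We write $\|\cdot\|_F$ and $\|\cdot\|_{\rm op}$ for the Frobenius and spectral norms, $\mathrm{dist}$ for Frobenius distance, and a prime for the transpose. We let $[d]=\{1,\dots,d\}$, $\bar S=[d]\setminus S$ and $a\wedge b=\min\{a,b\}$. The letter $C$ denotes an absolute constant that may change from line to line.

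## 2 Hybrid Kronecker Product Model

### 2.1 The Model

We observe the $2^M\times2^N$ matrix
$$Y=X+\sigma E, \tag{1}$$
where $E$ has independent standard normal entries and $\sigma$ is known. Put $D=2^{M+N}$.

A product $A\otimes B$ has configuration $c=(m,n)$ if $A$ is $2^m\times2^n$. The corners $(0,0)$ and $(M,N)$ are excluded. Put $p_c=2^{m+n}$ and $q_c=D/p_c$. The rearrangement $\mathcal R_c$ is the permutation of entries that sends $A\otimes B$ to the $p_c\times q_c$ matrix $\mathrm{vec}(A)\mathrm{vec}(B)'$.

A *list* $\mathbf c=(c_1,\dots,c_K)$ is a nonempty unordered collection of configurations, with repetitions allowed. We write $L$ for its number of distinct members, and define
$$\mathcal H(\mathbf c)=\Big\{\sum_{k=1}^KA_k\otimes B_k:\ A_k\otimes B_k\text{ has configuration }c_k\Big\},\qquad \eta(\mathbf c)=\sum_{k=1}^K(p_{c_k}+q_{c_k}).$$
Thus $\eta(\mathbf c)$ counts parameters, and $2K\sqrt D\le\eta(\mathbf c)\le KD$.

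Let $\mathcal G$ be a set of $L$ configurations. For each $(m,n)\in\mathcal G$, cut the binary digits of the row index after position $m$, and those of the column index after position $n$. This turns a matrix into a tensor with $d=2L+2$ modes, some possibly of dimension one. A Kronecker product of configuration $c\in\mathcal G$ becomes the product of a tensor on a nonempty proper subset $S(c)\subset[d]$ and a tensor on its complement $\bar S(c)$.

**Example 1.** Let rows be indexed by modes $1,2$ and columns by modes $3,4$. Rank one matrices factor across $12|34$, and square Kronecker products across $13|24$. Using subscripts for modes and juxtaposition for tensor products, the two-term sum
$$\epsilon^{-1}(u_1u_2+\epsilon A_{12})(u_3u_4+\epsilon B_{34})-\epsilon^{-1}(u_1u_3+\epsilon A_{13})(u_2u_4+\epsilon B_{24})$$
stays bounded as $\epsilon\to0$, although both terms diverge.

### 2.2 Two Structural Lemmas

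Let $\|T\|_{\mathcal G}$ be the infimum of $\sum_j\|A_j\otimes B_j\|_F$ over all finite representations $T=\sum_jA_j\otimes B_j$ with configurations in $\mathcal G$. This is a norm, and
$$\langle W,T\rangle\le\|T\|_{\mathcal G}\max_{c\in\mathcal G}\|\mathcal R_c[W]\|_{\rm op}. \tag{2}$$
In the next two lemmas, $a$ is an integer depending only on $L$. The first says that cancellation can be undone at a price that does not depend on the dimension.

**Lemma 1.** *If $T$ is a sum of $K$ Kronecker products with configurations in $\mathcal G$, then $\|T\|_{\mathcal G}\le(2K)^a\|T\|_F$.*

The second says that good factors can be assembled from the data. A *pool* consists of $t$ independent standard normal vectors for each mode. A *section* of a tensor $Z$ on $S$ is obtained by contracting each mode outside $S$ with one of its pool vectors. Let $\mathcal L_S(Z)$ be the span of all products of sections of $Z$ whose mode sets partition $S$. There are at most $d^dt^{d^2}$ such products.

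**Lemma 2.** *Fix a matrix $Z$ and $X^*\in\mathcal H(\mathbf c)$, where $\mathbf c$ has $K$ members, all in $\mathcal G$. Let $t=(2K)^a$. With probability at least $1/2$ over the pool, there are $A_k\in\mathcal L_{S(c_k)}(Z)$ and $B_k\in\mathcal L_{\bar S(c_k)}(Z)$ such that*
$$\Big\|Z-\sum_{k=1}^KA_k\otimes B_k\Big\|_F\le2\|Z-X^*\|_F.$$

### 2.3 Estimation with Known Configurations

Fix $K$ and $\mathcal G$, and set
$$t=(2K)^a,\qquad K_1=Ld^dt^{d^2},\qquad\Gamma=(2K+2K_1)^a.$$
To *compress* a matrix $Z$, draw $D$ independent pools. For each one, project $Z$ orthogonally onto the linear space
$$\sum_{c\in\mathcal G}\mathcal L_{S(c)}(Z)\otimes\mathcal L_{\bar S(c)}(Z).$$
Let $\mathsf C(Z)$ be the projection closest to $Z$. It is a sum of at most $K_1$ Kronecker products with configurations in $\mathcal G$. For $X^*$ as in Lemma 2, with probability at least $1-2^{-D}$,
$$\|\mathsf C(Z)-X^*\|_F\le3\|Z-X^*\|_F. \tag{3}$$

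**Algorithm 1.** Given an input $Z$, put $X_0=\mathsf C(Z)$ and $\beta_j=12\cdot2^{-j}\sigma\sqrt D$. For $j=0,\dots,M+N-1$:

1. Find $R_j$ minimizing $\|Z-X_j-R\|_F^2$ over $\|R\|_{\mathcal G}\le\Gamma\beta_j$, to additive accuracy $\beta_j^2/400$.
2. Put $X_{j+1}=\mathsf C(X_j+R_j)$, using fresh pools.

The Frank–Wolfe method has error at most $16\Gamma^2\beta_j^2/s$ after $s$ iterations (Jaggi, 2013, Theorem 1), so $6400\Gamma^2$ iterations suffice for Step 1. Each iteration fits one Kronecker product to the current residual, by an SVD for each $c\in\mathcal G$. The algorithm therefore alternates greedy one-term fits with linear regressions. Running times count real arithmetic operations and normal draws, with an SVD charged polynomial cost.

## 3 Order and Configuration Determination

**Estimation.** Draw an independent copy $\tilde E$ of $E$, and put $Y_1=Y+\sigma\tilde E$ and $Y_2=Y-\sigma\tilde E$. These are independent observations of $X$ with noise variance $2\sigma^2$. Run Algorithm 1 on $Y_1$ for every pair $(K,\mathcal G)$ with $\Gamma^2\le D$. The *candidates* are all the resulting iterates, together with $Y_1$ itself. The estimator $\hat X$ is the candidate closest to $Y_2$.

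The condition $\Gamma^2\le D$ forces $K,K_1\le D$ and $L\le\sqrt{\log_2D}$. There are at most $(1+\log_2D)^2$ configurations, so only $O(D)$ sets $\mathcal G$ occur. Hence there are $O(D^3)$ candidates, and the running time is $O(D^C)$.

**Selection.** Fix an upper bound $K_{\max}$ on the order and a penalty level $\kappa$. Accept a list $\mathbf c$ with at most $K_{\max}$ members if, for one of $D$ fresh pools, there are $A_k\in\mathcal L_{S(c_k)}(\hat X)$ and $B_k\in\mathcal L_{\bar S(c_k)}(\hat X)$ with
$$\Big\|\hat X-\sum_kA_k\otimes B_k\Big\|_F^2\le\kappa\sigma^2\eta(\mathbf c). \tag{4}$$
Let $\hat{\mathbf c}$ be an accepted list with the smallest $\eta$, or an arbitrary list if none is accepted.

For fixed $K_{\max}$, (4) is a quartic inequality in a bounded number of real unknowns. Its solvability is decided in a bounded number of operations once its coefficients are computed (Renegar, 1992). Thus $\hat{\mathbf c}$ is also found in polynomial time.

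## 4 Theoretical Results

### 4.1 Minimax Rate and Oracle Inequality

We first determine the best risk when computation is unrestricted.

**Theorem 1.** *For every list $\mathbf c$,*
$$\sigma^2\Big(\frac{\eta(\mathbf c)}{2L}\wedge D\Big)\le\inf_{\tilde X}\sup_{X\in\mathcal H(\mathbf c)}\mathbb E\|\tilde X-X\|_F^2\le C\sigma^2\big(\eta(\mathbf c)\wedge D\big).$$
*Least squares over the closure of $\mathcal H(\mathbf c)$ satisfies the upper bound at every $X$ in that closure.*

The estimator of Section 3 needs no knowledge of $\mathbf c$, and the model need not hold exactly.

**Theorem 2.** *There are numbers $b(L)$ such that, for every matrix $X$ and every list $\mathbf c$,*
$$\mathbb E\|\hat X-X\|_F^2\le C\Big\{\mathrm{dist}^2\big(X,\mathcal H(\mathbf c)\big)+(2K)^{b(L)}\sigma^2\eta(\mathbf c)\Big\}.$$
*The same bound holds for $\|\hat X-X\|_F^2$ with probability at least $1-Ce^{-\sqrt D}$.*

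**Corollary 1.** *On every $\mathcal H(\mathbf c)$, the maximal risk of $\hat X$ is within a factor depending only on $K$ of the minimax risk.*

**Remark 1.** The terms may be arbitrarily strong, weak or coherent, and may cancel as in Example 1. If $L$ is fixed and $K=D^{o(1)}$, the risk is still minimax up to a factor $D^{o(1)}$.

### 4.2 Consistency of Order and Configuration Selection

To identify a list, we require that no list with as few parameters reproduces the signal to within the estimation error.

**Assumption 1 (Representation Gap).** The signal lies in $\mathcal H(\mathbf c_0)$, where $\mathbf c_0$ has at most $K_{\max}$ members. For every other list $\mathbf c$ with at most $K_{\max}$ members and $\eta(\mathbf c)\le\eta(\mathbf c_0)$,
$$\mathrm{dist}^2\big(X,\mathcal H(\mathbf c)\big)\ge4\kappa\sigma^2\eta(\mathbf c_0).$$

**Theorem 3.** *There is $\kappa_0$, depending only on $K_{\max}$, such that Assumption 1 with $\kappa\ge\kappa_0$ implies*
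$$P(\hat{\mathbf c}=\mathbf c_0)\ge1-Ce^{-\sqrt D}.$$

**Remark 2.** Any $\kappa\to\infty$ is eventually admissible, including the BIC level $\ln D$. For one term, Assumption 1 corresponds to the first of the two gap conditions of Cai, Chen and Xiao (2019a), after a change of normalization.

## 5 Models with Many Terms

We now show that the power of $K$ in Theorem 2 reflects an obstruction in the model.

Let $M=N=4h$, $\mu=2^h$ and $\nu=\mu^2$, so that $D=\nu^4$. View matrices as tensors with four modes of dimension $\nu$, as in Example 1. Put
$$\delta=e^{-h/50}\le D^{-1/278},\qquad r=\lceil6\delta\sqrt D\rceil.$$
Let $\mathbf c_h$ consist of $r$ copies of $(4h,0)$ and $r$ copies of $(2h,2h)$. A member of $\mathcal H(\mathbf c_h)$ is a matrix of rank at most $r$ plus a sum of $r$ square Kronecker products. We have $\eta(\mathbf c_h)\le28\delta D$.

The key fact is that the closure of this model contains large linear spaces. Write $\mathbb C^\nu=(\mathbb C^2)^{\otimes h}\otimes\mathbb C^\mu$, so that each standard basis vector has a *label* in $\{\pm1\}^h$. Let $\mathcal S\subset(\mathbb C^\nu)^{\otimes4}$ be spanned by the basis tensors whose four labels satisfy
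$$x_ly_lz_lw_l=1\qquad\text{for all }l\in[h].$$

**Lemma 3.** *There are linear maps $\Phi_\epsilon:\mathcal S\to(\mathbb C^\nu)^{\otimes4}$, with $\Phi_\epsilon T\to T$ as $\epsilon\to0$, such that each $\Phi_\epsilon T$ is a sum of at most $3\delta\nu^2$ products across $12|34$ and at most $2\delta\nu^2$ products across $13|24$.*

The model is invariant under a change of basis in each mode, which allows us to hide $\mathcal S$.

**Random Scheme.** Let $\Sigma$ be $\mu$ times the orthogonal projection onto $\mathcal S$, so that $\mathrm{tr}\,\Sigma=D$. Let $U=U_1\otimes U_2\otimes U_3\otimes U_4$, where the $U_i$ are Haar unitary matrices. Let $g_1,g_2\in\mathbb R^D$ be standard normal vectors, with all six objects independent. For $\rho\in[D^{-1/8},1]$, put
$$\xi=\sigma\sqrt\rho\,\Sigma^{1/2}(g_1+\mathrm ig_2),\qquad X=\mathrm{Re}(U\xi). \tag{5}$$
Then $\mathbb E\|X\|_F^2=\rho\sigma^2D$, so $\rho$ is the signal-to-noise ratio.

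**Theorem 4.** *Consider model (1), with $X$ drawn from (5) independently of $E$.*

*(i) The signal lies in the closure of $\mathcal H(\mathbf c_h)$, and least squares over this closure has risk at most $C\sigma^2D^{1-1/278}$.*

*(ii) If the entries of $f(Y)$ are polynomials of degree at most $\rho^{-1/4}$ in the entries of $Y$, then*
$$\mathbb E\|f(Y)-X\|_F^2\ge(1-2\rho)\,\mathbb E\|X\|_F^2.$$

Taking $\rho=D^{-1/1000}$ and using $K=2r\le14\sqrt D$ gives the following.

**Corollary 2.** *With this choice, as $h\to\infty$, least squares has relative risk $O(D^{-1/400})$, while every estimator of degree at most $D^{1/4000}$ has relative risk at least $1-o(1)$. The risk of such an estimator exceeds the minimax risk by a factor of order at least $K^{1/200}$.*

**Remark 3.** Passing to the closure is harmless. Replacing $\xi$ by $\Phi_\epsilon\xi$ gives signals in $\mathcal H(\mathbf c_h)$ itself, whose moments converge to those of $X$. The best risk at a given degree converges too, since it is the residual of a finite least squares problem with a positive definite Gram matrix.

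**Remark 4.** The difficulty comes from cancellation. If the terms of $X$ are orthogonal, then $\|X\|_{\mathcal G}\le\sqrt K\|X\|_F$. By (2), least squares over the $\|\cdot\|_{\mathcal G}$ ball of that radius has risk at most $C\sigma D^{1/4}\sqrt K\|X\|_F$. This convex estimator has vanishing relative risk whenever $\|X\|_F^2\gg\sigma^2\eta(\mathbf c_h)$.

**Remark 5.** Particular tensors are known to need far fewer terms across two crossing cuts than across either one. This follows from Hrubeš (2024) and Hrubeš, Wigderson and Yehudayoff (2011); see also arXiv:2612.31998. Lemma 3 provides a whole linear space of such tensors, so that a Gaussian signal can be drawn from it. Its proof combines difference quotients, as in border rank (Bini et al., 1979), with the counting step of the slice rank method (Tao, 2016).

**Remark 6.** The space $\mathcal S$ consists of the tensors fixed by a group of order $\mu$, so (5) is a problem of hidden symmetry. Its design is guided by the finding of Even and Ganassali (2025) that many weakly correlated graphs remain hard to align. Kunisky, Moore and Wein (2024) used Weingarten calculus for low-degree bounds in other invariant tensor models.

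## 6 Conclusion and Discussions

For a fixed number of terms, the hybrid model can be estimated at the minimax rate and identified in polynomial time. For a growing number of terms in a fixed number of configurations, a polynomial loss in $K$ is sufficient, and in the worst case it is necessary for low-degree estimators.

The two exponents are far apart. Our $b(L)$ is doubly exponential in $L$, and the lower bound uses $K\approx D^{1/2-1/277}$ terms. We do not know how fast $K$ must grow before the gap appears. It also remains open whether Theorem 4 extends to all polynomial time algorithms under a standard hardness assumption.

# Appendix

## A Proofs of Lemma 1 and Lemma 2

Given $S\subset[d]$, we view a tensor as a matrix with rows indexed by the modes in $S$ and columns by those in $\bar S$. We first prove a sketching lemma.

**Lemma 4.** *Fix such a matrix $Z$ and a space $\mathcal V$ of tensors on $\bar S$ with $\dim\mathcal V\le v$. Let $z_1,\dots,z_t$ be independent, each a tensor product of independent standard normal vectors on the modes of $\bar S$. Suppose $t\ge C_dv^2$, for a suitable integer $C_d$. With probability at least $1-4^{-d}$, there is a matrix $\Pi=\sum_uz_uw_u'$, with all $w_u\in\mathcal V$, such that*
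$$w'\Pi=w'\ \text{ for all }w\in\mathcal V,\qquad\|Z-Z\Pi\|_F\le(1+4^{-d})\|Z\|_F.$$

*Proof.* Integrating one mode at a time and using Minkowski's inequality gives $\mathbb E\langle x,z_1\rangle^4\le3^d\|x\|^4$. Put $\Omega=t^{-1}\sum_uz_uz_u'$. For fixed $x,y$, the variable $x'\Omega y$ has mean $x'y$ and variance at most $3^d\|x\|^2\|y\|^2/t$.

Let the columns of $V$ be an orthonormal basis of $\mathcal V$, and put $Z_\perp=Z-ZVV'$. Then
$$\mathbb E\|V'\Omega V-I\|_F^2\le3^dv^2/t,\qquad\mathbb E\|Z_\perp\Omega V\|_F^2\le3^dv\|Z\|_F^2/t.$$
By Markov's inequality, with the stated probability,
$$\|(V'\Omega V)^{-1}\|_{\rm op}\le2,\qquad\|Z_\perp\Omega V\|_F\le4^{-d}\|Z\|_F/2.$$
Take $\Pi=\Omega V(V'\Omega V)^{-1}V'$. Then $V'\Pi=V'$, so $Z-Z\Pi=Z_\perp-Z_\perp\Pi$, and the bound follows. ∎

Both proofs below process the nonempty proper subsets of $[d]$ in order of nonincreasing size. There are fewer than $2^d$ steps.

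**Proof of Lemma 1.** Let $\mathcal P$ be a nonempty family of partitions of $[d]$ that is closed under refinement. A *$\mathcal P$-product* is a product of tensors on the blocks of a member of $\mathcal P$. Define $\|T\|_{\mathcal P}$ as the infimum of the sum of Frobenius norms over representations of $T$ by $\mathcal P$-products.

We show by induction on $d$ that a sum $T$ of $K$ such products satisfies $\|T\|_{\mathcal P}\le(2K)^{a_d}\|T\|_F$, with $a_d$ nondecreasing in $d$. The lemma is the case where $\mathcal P$ consists of the refinements of the partitions $\{S(c),\bar S(c)\}$.

If $\{[d]\}\in\mathcal P$, then $T$ is itself a $\mathcal P$-product. This covers $d=1$. Otherwise, start from $T_0=T$ and $s_0=K$. We maintain a tensor $T_i$ that is a sum of at most $s_i$ $\mathcal P$-products, none of which has an already processed block.

Let $S$ be the next set. If no term has block $S$, change nothing. Otherwise write
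$$T_i=\sum_jU_j\otimes V_j+H,$$
where the $U_j$ are tensors on $S$ and $H$ collects the terms without block $S$. By the order of processing, no block in $H$ contains $S$. Each $V_j$ is a $\mathcal P_S$-product, where
$$\mathcal P_S=\{\pi:\pi\cup\{S\}\in\mathcal P\}$$
is a family of partitions of $\bar S$ that is closed under refinement.

Apply Lemma 4 with $Z=T_i$, $\mathcal V=\mathrm{span}\{V_j\}$ and $t=C_ds_i^2$, and fix a successful outcome. Put
$$T_{i+1}=T_i-T_i\Pi=H-\sum_u(Hz_u)\otimes w_u.$$
Because $z_u$ is a product of vectors, $Hz_u$ is a sum of at most $s_i$ products on $S$ whose blocks are proper subsets of $S$. Each $w_u$ is a combination of the $V_j$. Hence $T_{i+1}$ is a sum of at most $s_{i+1}=s_i+C_ds_i^4$ $\mathcal P$-products, none of which uses $S$ or an earlier set. Also $\|T_{i+1}\|_F\le2\|T_i\|_F$.

The removed part has its rows in $\mathcal V$. Thus $T_i\Pi=\sum_j\tilde U_j\otimes\tilde V_j$, where the $\tilde V_j$ form an orthonormal basis of $\mathcal V$ and $\|\tilde U_j\|_F\le\|T_i\Pi\|_F\le3\|T_i\|_F$. Each $\tilde V_j$ is a sum of at most $s_i$ $\mathcal P_S$-products. By the induction hypothesis,
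$$\|T_i-T_{i+1}\|_{\mathcal P}\le\sum_j\|\tilde U_j\|_F\|\tilde V_j\|_{\mathcal P_S}\le3s_i(2s_i)^{a_{d-1}}2^i\|T\|_F.$$

After the last step no block is available, so the remaining tensor is zero. Each $s_i$ is bounded by a polynomial in $K$ that depends only on $d$. Summing over $i$ completes the induction. ∎

**Proof of Lemma 2.** We maintain a matrix $X^{(i)}=\sum_kA_k\otimes B_k$ in $\mathcal H(\mathbf c)$. We also maintain an expansion of each $A_k$ and $B_k$ as a linear combination of products over partitions of its modes.

Each factor in such a product is marked *known* or *free*. Known factors are sections of $Z$. Free factors are arbitrary, and each occurrence is treated separately. Let $s_i$ bound the total number of products in the $2K$ expansions.

Initially $X^{(0)}=X^*$, each $A_k$ and $B_k$ is a single free factor, and $s_0=2K$. The invariant is that no free factor lives on an already processed set.

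Let $S$ be the next set, and let $U_1,\dots,U_v$ be the free factors on $S$, so that $v\le s_i$. Multiplying out $X^{(i)}$ gives at most $s_i^2$ products. Each contains at most one $U_j$, because its blocks are disjoint. Hence
$$X^{(i)}=\sum_jU_j\otimes V_j+H,$$
where the $V_j$ and $H$ involve none of $U_1,\dots,U_v$.

Apply Lemma 4 to $Z-X^{(i)}$ and $\mathrm{span}\{V_j\}$, conditionally on the past. Use $t_i=C_ds_i^2$ previously unused pool vectors in each mode. We can write
$$(Z-H)\Pi=\sum_jU_j^{\rm new}\otimes V_j,\qquad U_j^{\rm new}\in\mathrm{span}\{Zz_u-Hz_u:u\le t_i\}.$$
Replace each $U_j$ by $U_j^{\rm new}$ inside its expansion. The result still lies in $\mathcal H(\mathbf c)$, and it equals
$$X^{(i+1)}=(Z-H)\Pi+H=X^{(i)}+(Z-X^{(i)})\Pi.$$
Therefore $\|Z-X^{(i+1)}\|_F\le(1+4^{-d})\|Z-X^{(i)}\|_F$.

It remains to expand $U_j^{\rm new}$. The tensor $Zz_u$ is a section. In $Hz_u$, a factor on a set $S^*$ becomes a factor on $S^*\cap S$, or a scalar if the intersection is empty. Known factors remain sections. A free factor of $H$ has $S^*\not\supseteq S$, so it moves to a proper subset of $S$. The invariant is preserved, with $s_{i+1}=s_it_i(1+s_i^2)$.

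At the end all factors are known, so $A_k$ and $B_k$ lie in the required spaces. The failure probability is at most $2^d4^{-d}\le1/2$. The error has grown by a factor of at most $(1+4^{-d})^{2^d}\le2$. Finally, $\sum_it_i\le(2K)^a$ when $a$ is large enough in terms of $d$. ∎

## B Proof of Theorem 1

Write $\eta=\eta(\mathbf c)$. Some configuration $c$, of multiplicity $r$, has $r(p_c+q_c)\ge\eta/L$. Suppose $p_c\le q_c$; the other case is symmetric. Matrices whose rearrangement is supported on the first $r\wedge p_c$ rows form a linear subspace of $\mathcal H(\mathbf c)$. Its dimension is $(r\wedge p_c)q_c\ge\frac{\eta}{2L}\wedge D$. The minimax risk on a linear space is $\sigma^2$ times its dimension, which gives the lower bound.

For the upper bound, let $\mathcal T$ be the set of unit vectors in the cone $\mathcal H(\mathbf c)-\mathcal H(\mathbf c)$. Comparing the least squares solution with $X$ shows that its error is at most $2\sigma\sup_{T\in\mathcal T}\langle E,T\rangle$. The cone is the image of a quadratic map in $p=2\eta$ variables.

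Take $\mathcal N\ge2$ points of $\mathcal T$ at mutual distance at least $\epsilon$. A random hyperplane through the origin separates a given pair with probability at least $\epsilon/\pi$. By a union bound, some
$$J=p+\lceil2\pi\epsilon^{-1}\ln\mathcal N\rceil$$
hyperplanes give the points distinct strict sign patterns. By Warren (1968), $J\ge p$ quadratics in $p$ variables have at most $(8eJ/p)^p$ strict sign patterns.

With $u=p^{-1}\ln\mathcal N$, we obtain $e^u\le8e(2+2\pi u/\epsilon)$. Hence $\ln\mathcal N\le Cp\ln(C/\epsilon)$. Dudley's inequality and Gaussian concentration (Vershynin, 2018) now give $\mathbb E\sup_{\mathcal T}\langle E,T\rangle^2\le C\eta$. This expectation is also at most $\mathbb E\|E\|_F^2=D$. ∎

## C Proofs of Theorem 2, Corollary 1 and Theorem 3

**Proof of Theorem 2.** Fix $\mathbf c$, its set $\mathcal G$ of distinct members, and $X^*\in\mathcal H(\mathbf c)$. Put
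$$G=X-X^*,\qquad W=Y_1-X,\qquad\tau=4\sigma\sqrt{\eta(\mathbf c)},\qquad\beta_*=1000(\|G\|_F+\Gamma\tau).$$
A $p\times q$ standard normal matrix has spectral norm above $\sqrt p+\sqrt q+u$ with probability at most $e^{-u^2/2}$. Taking $u=\sqrt{2\eta(\mathbf c)}$, and applying Gaussian concentration to $\|W\|_F$, we get
$$\max_{c\in\mathcal G}\|\mathcal R_c[W]\|_{\rm op}\le\tau,\qquad\|W\|_F\le3\sigma\sqrt D \tag{6}$$
with probability at least $1-Ce^{-\sqrt D}$.

Let $\mathcal E$ be the event that (6) holds, and that (3) holds for every compression in the run $(K,\mathcal G)$ if that run is made. Then $P(\mathcal E)\ge1-Ce^{-\sqrt D}$. We claim that on $\mathcal E$ some candidate is within $2\beta_*$ of $X$.

If $\Gamma^2>D$ or $\|G\|_F>\sigma\sqrt D$, the candidate $Y_1$ suffices. Otherwise the run is made, and $\|X_0-X^*\|_F\le3\|G+W\|_F\le\beta_0$.

Suppose that $\|X_j-X^*\|_F\le\beta_j$ and $\beta_j>\beta_*$. The matrix $X^*-X_j$ has at most $K+K_1$ terms, so by Lemma 1 it is feasible in Step 1. Put $\Delta=X_j+R_j-X^*$. Then $\|\Delta\|_{\mathcal G}\le2\Gamma\beta_j$, and by (2),
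$$\|\Delta\|_F^2\le2\langle G+W,\Delta\rangle+\frac{\beta_j^2}{400}\le\frac12\|\Delta\|_F^2+2\|G\|_F^2+4\Gamma\tau\beta_j+\frac{\beta_j^2}{400}.$$
Both $\|G\|_F$ and $\Gamma\tau$ are at most $\beta_j/1000$, so $\|\Delta\|_F\le\beta_j/6$. By (3), $\|X_{j+1}-X^*\|_F\le\beta_{j+1}$.

Since $\beta_{M+N}=12\sigma/\sqrt D\le\beta_*$, there is a first index $j$ with $\beta_j\le\beta_*$. For this index, $\|X_j-X\|_F\le\beta_*+\|G\|_F\le2\beta_*$. This proves the claim.

Now condition on the candidates, and let $X^\circ$ be the one closest to $X$. Let $\zeta$ be the maximum of
$$\frac{|\langle Y_2-X,\,T-X^\circ\rangle|}{\|T-X^\circ\|_F}$$
over candidates $T\ne X^\circ$, or zero if there are none. The definition of $\hat X$ gives
$$\|\hat X-X\|_F^2-\|X^\circ-X\|_F^2\le2\zeta\big(\|\hat X-X\|_F+\|X^\circ-X\|_F\big).$$
Thus $\|\hat X-X\|_F\le\|X^\circ-X\|_F+2\zeta$.

The variable $\zeta$ is the largest absolute value of $O(D^3)$ variables with law $N(0,2\sigma^2)$. Therefore $\mathbb E\zeta^2\le C\sigma^2\ln D$ and $P(\zeta>4\sigma D^{1/4})\le Ce^{-\sqrt D}$.

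Off $\mathcal E$ we have $\|X^\circ-X\|_F\le\|W\|_F$. By the Cauchy–Schwarz inequality, this contributes at most $C\sigma^2De^{-\sqrt D/2}\le C\sigma^2$ to the risk. Both assertions follow on choosing $X^*$ nearly closest to $X$, and $b(L)$ such that $\Gamma^2\le(2K)^{b(L)}$. ∎

**Proof of Corollary 1.** Combine Theorems 1 and 2 with $L\le K$ and $\eta(\mathbf c)\le KD$. ∎

**Proof of Theorem 3.** Put $\beta^2=\kappa\sigma^2\eta(\mathbf c_0)$. For $\kappa_0$ large enough, Theorem 2 gives $\|\hat X-X\|_F\le\beta/2$ with probability at least $1-Ce^{-\sqrt D}$. Condition on such an $\hat X$.

By Lemma 2, the list $\mathbf c_0$ is accepted with probability at least $1-2^{-D}$. Any accepted list with $\eta(\mathbf c)\le\eta(\mathbf c_0)$ satisfies $\mathrm{dist}(X,\mathcal H(\mathbf c))\le3\beta/2<2\beta$. By Assumption 1, it equals $\mathbf c_0$. ∎

## D Proof of Lemma 3

We first treat one coordinate of the labels. Let $e_+,e_-$ be the standard basis of $\mathbb C^2$, and introduce two more bases,
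$$u_\pm=e_+\pm\epsilon^2e_-,\qquad v_\pm=e_+\pm\epsilon e_-.$$
For signs $x,\tilde y,z$, put
$$\chi(x,\tilde y,z)=\begin{cases}u_z&\text{if }x=1\text{ and }\tilde y=z,\\e_x&\text{otherwise.}\end{cases}$$
Then $\chi(x,\tilde y,z)=e_x+O(\epsilon^2)$. Every $u_{\tilde x}$ that occurs in its expansion in the basis $u_\pm$ satisfies
$$\tilde x(\tilde y+z)\ge x(1+\tilde yz). \tag{7}$$
Indeed, both sides vanish if $\tilde y\ne z$. If $\tilde y=z$ and $x=-1$, the right side is $-2$. If $\tilde y=z$ and $x=1$, then $\tilde x=z$ and both sides equal $2$.

For signs with $xyzw=1$, define a tensor on modes 1 and 2 by
$$\phi(x,y,z,w)=\begin{cases}\chi(x,w,z)\otimes v_w&\text{if }y=1,\\[2pt]\dfrac{\chi(x,1,z)\otimes v_+-\chi(x,-1,z)\otimes v_-}{2\epsilon}&\text{if }y=-1.\end{cases}$$
In both cases $\phi=e_x\otimes e_y+O(\epsilon)$. Every $u_{\tilde x}\otimes v_{\tilde y}$ that occurs in $\phi$ satisfies (7) and
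$$\tilde y(xz+w)=1+y. \tag{8}$$
To check (8), note that $y=1$ gives $xz=w=\tilde y$, while $y=-1$ gives $xz=-w$. Adding (7) and (8) cancels the cubic term $x\tilde yz$ and leaves
$$\tilde x\tilde y+\tilde xz+\tilde yw\ge1+x+y. \tag{9}$$

We now define $\Phi_\epsilon$ on a basis tensor of $\mathcal S$ with labels $x,y,z,w\in\{\pm1\}^h$. If $\sum_lx_l\le-h/5$ or $\sum_ly_l\le-h/5$, leave it unchanged. Otherwise replace $e_{x_l}\otimes e_{y_l}$ by $\phi(x_l,y_l,z_l,w_l)$ for every $l$. Clearly $\Phi_\epsilon T\to T$.

In the second case, expand the result in the bases $u$ and $v$. Summing (9) over $l$ shows that every term satisfies
$$\langle\tilde x,\tilde y\rangle+\langle\tilde x,z\rangle+\langle\tilde y,w\rangle>3h/5.$$
So every term of every $\Phi_\epsilon T$ satisfies one of five conditions:

- on modes $1,2$: $\ \sum_lx_l\le-h/5$, or $\sum_ly_l\le-h/5$, or $\langle\tilde x,\tilde y\rangle\ge h/5$;
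- on modes $1,3$: $\ \langle\tilde x,z\rangle\ge h/5$;
- on modes $2,4$: $\ \langle\tilde y,w\rangle\ge h/5$.

By Hoeffding's inequality, each condition holds for at most a fraction $e^{-h/50}=\delta$ of the $\nu^2$ vectors in the corresponding basis of its two modes. Grouping terms by these basis vectors gives at most $3\delta\nu^2$ products across $12|34$ and at most $2\delta\nu^2$ across $13|24$. ∎

## E Proof of Theorem 4

The map $U$ preserves products across each cut. The real part of a complex product is a sum of two real products. By Lemma 3, $\mathrm{Re}(U\Phi_\epsilon\xi)$ therefore lies in $\mathcal H(\mathbf c_h)$, and it converges to $X$. Part (i) follows from Theorem 1.

For part (ii), assume $\sigma=1$. Put $\Sigma_U=U\Sigma U^*$. Let $\mathcal K_s$ be the array of joint cumulants of order $s$ of the entries of $\Sigma_U$.

**Lemma 5.** *We have $\mathcal K_1=I$. If $s\ge2$ and $4s^2\le\mu$, then $\|\mathcal K_s\|_F\le2\mu(s!)^4$.*

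*Proof.* For $J\in\mathbb F_2^h$, let $Z_J$ be the diagonal $\nu\times\nu$ matrix with entry $\prod_{l:J_l=1}x_l$ at a basis vector of label $x$. Expanding $\prod_l(1+x_ly_lz_lw_l)$ gives
$$\Sigma=I+\Lambda,\qquad\Lambda=\sum_{J\ne0}Z_J^{\otimes4}.$$
Each $Z_J$ with $J\ne0$ has trace zero. So $\Lambda_U=U\Lambda U^*$ has mean zero, and $\mathcal K_1=I$. For $s\ge2$, $\mathcal K_s$ is also the cumulant array of $\Lambda_U$.

Call a sequence $\gamma$ of transpositions $(i_1\,j_1),(i_2\,j_2),\dots$ of $[s]$ *monotone* if $i_u<j_u$ for every $u$ and $j_1\le j_2\le\cdots$. The empty sequence is allowed. Let $P_\pi$ permute the factors of $(\mathbb C^\nu)^{\otimes s}$ according to $\pi$, and let $P_\gamma$ be the operator of the product of the transpositions in $\gamma$.

For $s\le\nu$ and any operator $A$ on this space, the Weingarten formula in its monotone form (Collins and Śniady, 2006; Matsumoto and Novak, 2013) reads
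$$\mathbb E\big[U_1^{\otimes s}A\,(U_1^*)^{\otimes s}\big]=\nu^{-s}\sum_{\pi}\ \sum_{\gamma\text{ monotone}}(-\nu)^{-|\gamma|}\,\mathrm{tr}(AP_\pi^{-1})\,P_\pi P_\gamma. \tag{10}$$
Here $\pi$ runs over the permutations of $[s]$, $|\gamma|$ is the length of $\gamma$, and the series converges absolutely.

Take $A=Z_{J_1}\otimes\cdots\otimes Z_{J_s}$. The trace in (10) is a product over the cycles of $\pi$. A cycle contributes $\nu$ if its $J_j$ sum to zero, and $0$ otherwise.

A *diagram* consists of four permutations $\pi_1,\dots,\pi_4$ and four monotone sequences $\gamma_1,\dots,\gamma_4$. Let $k$ be its total number of cycles and $t$ its total number of transpositions. Let $\mathcal N$ count the choices of nonzero $J_1,\dots,J_s$ that sum to zero on every cycle of every $\pi_i$. Applying (10) in each mode gives
$$\mathbb E\,\Lambda_U^{\otimes s}=\sum_{\text{diagrams}}(-1)^t\,\nu^{k-4s-t}\,\mathcal N\ \bigotimes_{i=1}^4P_{\pi_i}P_{\gamma_i}. \tag{11}$$

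Join two elements of $[s]$ if they share a cycle or a transposition. A diagram is then equivalent to a partition of $[s]$ with a connected diagram on each block. Indeed, transpositions with the same larger element lie in the same block, so monotone sequences on the blocks merge in exactly one way.

The term of a diagram in (11) is the tensor product of the terms of its components. By the moment–cumulant relation and induction on $s$, the cumulant array of $\Lambda_U$ is the sum in (11) restricted to connected diagrams.

Fix a connected diagram with $\mathcal N\ne0$. It has no cycle of length one, so every summand in
$$\omega=\sum_{\text{cycles }O}(|O|-2)=4s-2k$$
is nonnegative. We claim that
$$\mathcal N\le\mu^{t+1+\omega}. \tag{12}$$

Deleting the transpositions leaves at most $t+1$ components. In each component choose one $J_j$ freely. Then visit the cycles in an order such that each contains an element that is already assigned. A cycle $O$ has at most $|O|-1$ unassigned elements. If it has any, the last one is determined by the zero sum condition. The cycle therefore contributes at most $\mu^{|O|-2}$ choices, which proves (12).

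The permutation operator in (11) has Frobenius norm $\nu^{2s}$. Since $\nu=\mu^2$, the term of the diagram has norm
$$\nu^{k-2s-t}\mathcal N=\mu^{-\omega-2t}\mathcal N\le\mu^{1-t}.$$
There are $(s!)^4$ choices of permutations. There are at most $\big(4\binom s2\big)^t\le(2s^2)^t$ choices of four sequences of total length $t$. Hence
$$\|\mathcal K_s\|_F\le\mu(s!)^4\sum_{t\ge0}(2s^2/\mu)^t\le2\mu(s!)^4.\qquad∎$$

We now prove part (ii). Let $\ell=\lfloor\rho^{-1/4}\rfloor$.

Schramm and Wein (2022, Theorem 2.2) prove the following for model (1) with $\sigma=1$ and a random signal independent of the noise. A polynomial of degree at most $\ell$ estimates an entry $x$ of $X$ with mean squared error at least
$$\mathbb Ex^2-\sum_{|\alpha|\le\ell}\frac{\kappa_\alpha^2}{\alpha!}.$$
Here $\alpha\in\mathbb N^D$, and $\kappa_\alpha$ is the joint cumulant of $x$ together with $\alpha_i$ copies of each entry $X_i$.

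Let $\mathcal Q_j$ be the cumulant tensor of order $j$ of $X$. A multi-index $\alpha$ corresponds to $|\alpha|!/\alpha!$ ordered tuples. Summing over the entries $x$ therefore gives
$$\mathbb E\|f(Y)-X\|_F^2\ge\rho D-\sum_{j=1}^{\ell+1}\frac{\|\mathcal Q_j\|_F^2}{(j-1)!}. \tag{13}$$

Given $U$, and for real $\theta$, the variable $\langle\theta,X\rangle$ is centered normal with variance $\rho\,\theta'\Sigma_U\theta$. Thus, near $\theta=0$,
$$\ln\mathbb Ee^{\langle\theta,X\rangle}=\ln\mathbb E\exp\Big(\frac\rho2\theta'\Sigma_U\theta\Big)=\sum_{s\ge1}\frac{\rho^s}{2^ss!}\langle\mathcal K_s,\theta^{\otimes2s}\rangle.$$
So the odd cumulants vanish, and $\mathcal Q_{2s}$ is $(2s-1)!!\,\rho^s$ times the symmetrization of $\mathcal K_s$. Symmetrization does not increase the Frobenius norm, and $((2s-1)!!)^2/(2s-1)!\le2s-1$. The sum in (13) is therefore at most
$$\rho^2D+\sum_{2\le s\le(\ell+1)/2}2s\,\rho^{2s}\|\mathcal K_s\|_F^2. \tag{14}$$

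The sum in (14) is empty unless $\ell\ge3$. In that case $4s^2\le(\ell+1)^2\le\ell^4\le1/\rho\le\mu$, so Lemma 5 applies. Also $s\le2\ell/3$, so $\rho s^4\le16/81<1/5$. The sum in (14) is thus at most
$$8\mu^2\sum_{s\ge2}s\,25^{-s}\le\mu^2\le\rho^2D,$$
where the last step uses $\rho\ge1/\mu$ and $D=\mu^8$. Substituting into (13) gives
$$\mathbb E\|f(Y)-X\|_F^2\ge\rho D-2\rho^2D=(1-2\rho)\,\mathbb E\|X\|_F^2.\qquad∎$$
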